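\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{On Bumpy Metrics with Continuous Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend White's bumpy metrics theorem to continuous symmetry groups. In particular, for a generic circle-invariant metric, every Jacobi field on every closed, connected, immersed minimal submanifold comes from the circle action. The same method proves White's conjecture on generic symmetric boundaries in $\RR^n$ for hypersurfaces and for connected boundaries.
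\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act on a manifold $N$. White \cite[Theorem 2.1]{W17}, building on \cite{W91}, showed that a generic $G$-invariant metric admits no closed immersed minimal submanifold with a nonzero Jacobi field. Neither the submanifold nor the field is assumed symmetric. Wang \cite[Theorem 1.3]{Wang} allowed $G$ to be a compact Lie group, but only for submanifolds invariant under $G$ or a subgroup of finite index. These results raise two questions.
\begin{enumerate}
\item If $\dim G>0$, moving a non-invariant minimal submanifold by $G$ produces Jacobi fields. For a generic invariant metric, are there no others? Wang asks this for embedded hypersurfaces \cite[Question 1.2]{Wang}.
\item Let $G$ be a finite group of isometries of $\RR^n$. Is every minimal submanifold spanning a generic $G$-invariant boundary nondegenerate? White conjectured this in \cite[\S4]{W17} and noted that it was unknown even in $\RR^3$. The version for invariant surfaces and equivariant fields is known; see \cite{W87,W17,W26}.
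\end{enumerate}

We show that the answer to (1) is yes when $\dim G=1$, in every dimension and codimension. For arbitrary compact $G$ it is yes for submanifolds that satisfy a general position condition at one point (Theorem~\ref{main}). Without some condition it is no, even for embedded hypersurfaces (Example~\ref{G2}). The answer to (2) is yes for hypersurfaces, and in any codimension for connected boundaries (Theorem~\ref{bdry}).

The earlier proofs perturb the metric by a conformal factor that vanishes to second order along $G\cdot M$. But if $G$ is a circle and $M$ is a non-invariant hypersurface, then $G\cdot M$ has interior, and an orbit may meet $M$ many times. An invariant perturbation acts on all of these sheets together, and its effects may cancel. The same happens in (2) when several translates of $M$ share a boundary. We use rapidly oscillating perturbations, to which each sheet responds according to its tangent plane. Repeating this produces enough functionals of the tangent plane to detect every Jacobi field not coming from $G$.

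Testing a finite rank operator on oscillating functions is an idea of Henry \cite{Henry}, applied to symmetric domains by Pereira \cite{Pereira}. Showing that the failure of a transversality condition is itself nongeneric is also the strategy of Wendl \cite{Wendl}.

\section{The main theorem}

Let a compact Lie group $G$ with Lie algebra $\lieg$ act smoothly on a manifold $N$. Let $\Gamma_k$ be the space of invariant $C^k$ metrics, with the topology of $C^k$ convergence on compact sets. ``Generic'' means comeager. A Jacobi field is \emph{induced by $G$} if it is the normal part of the vector field generated by some $X\in\lieg$.

\begin{theorem}\label{main}
Let $3\le k\le\infty$. A generic $\gamma\in\Gamma_k$ has the following property. Let $M$ be a closed, connected, immersed $\gamma$-minimal submanifold of dimension $m\ge1$, and suppose that one of these conditions holds:
\begin{enumerate}[\upshape (a)]
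\item $\dim G\le1$;
\item the vector fields generated by $\lieg$ are tangent to $M$;
\item there is a point $q$ of $M$ whose stabilizer fixes $M$ pointwise and for which $T_qM\cap T_q(G\cdot q)=0$.
\end{enumerate}
Then every Jacobi field on $M$ is induced by $G$.
\end{theorem}

For finite $G$ this is White's theorem, and case (b) is essentially Wang's. The new cases are (a) and (c). For a free action, (c) says only that the map $M\to N/G$ is an immersion somewhere.

We use unique continuation \cite{Aron} in two standard forms. A Jacobi field on a connected minimal submanifold that vanishes on an open set is zero. A connected minimal submanifold with an open subset in the fixed set of a group of isometries lies in that fixed set.

Until the last proof of this section, $k=\infty$ and $\Gamma=\Gamma_\infty$.

\subsection*{Thick sets}
A \emph{direction} $h$ is a smooth, invariant, symmetric $2$-tensor with compact support. A function $E(\gamma,x)$ on an open subset of $\Gamma\times\RR^d$ is \emph{smooth} if its iterated derivatives in $x$ and along directions exist and are jointly continuous. We write $E_x$ and $\partial_hE$ for these derivatives.

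\begin{definition}
A nonempty space with a continuous map to $\Gamma$ is \emph{thick} if each of its nonempty open subsets has nonmeager image.
\end{definition}

Suppose a separable metric space $\YY$ has nonmeager image in $\Gamma$. The union of its open subsets with meager image is a countable such union. Removing it leaves a thick set $\YY^*$.

\begin{lemma}\label{sard}
Let $Z\subset\Gamma\times\RR^d$ be thick, and let $E$ be a smooth map to $\RR^p$, defined near $Z$ and vanishing on $Z$.
\begin{enumerate}[\upshape (i)]
\item If $p=1$ and $E_x=0$ on $Z$, then $\partial_hE=0$ on $Z$ for every $h$.
\item The full differential $dE$ has rank at most $d$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that if $E_x$ has rank less than $p$ throughout $Z$, then so does $dE$. This gives (i), and (ii) follows by selecting $d+1$ components.

Suppose $dE$ is onto at a point of $Z$. Then there are a finite-dimensional space $H$ of directions and a neighborhood $O\times B$ of the point, with $O$ open and $B$ a closed ball, on which $dE|(H\times\RR^d)$ is onto. Let $A\subset O\times B$ be the set where $E=0$ and $E_x$ is not onto. Its projection to $O$ is relatively closed. Over each slice $\gamma+H$, the set $\{E=0\}$ is a manifold near $A$, and the points of $A$ are critical for its projection to the slice. By Sard's theorem, the projection of $A$ has empty interior, so it is nowhere dense. This contradicts thickness, since $Z\cap(O\times B)\subset A$.
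\end{proof}

Assume that Theorem~\ref{main} is false. By countability, we can fix a manifold $M$ and integers $d>\kappa$ so that the following set $\YY$ has nonmeager image in $\Gamma$. It consists of the pairs $(\gamma,\iota)$ where $\iota:M\to N$ is a smooth $\gamma$-minimal immersion satisfying (a), (b) or (c), with nullity $d$, and with a $\kappa$-dimensional space of induced Jacobi fields. Both $\YY$ and $\YY^*$ are invariant under $\iota\mapsto g\circ\iota$. Fix $(\gamma_0,\iota_0)\in\YY^*$, and write $M_0$ for the immersed submanifold $\iota_0$.

\subsection*{Windows}
Suppose that $M_0$ does not satisfy (b). If it satisfies (c), let $q$ be as in (c). Otherwise $\dim G=1$, and we call this the \emph{exceptional case}. The generator of the action is then nontangent to $M_0$ on a dense open set, by unique continuation. The points of $M_0$ whose stabilizers are finite and of least order form a nonempty open set. Choose $q$ in both sets.

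Let $K$ be the stabilizer of $q$. By the slice theorem, a neighborhood of $G\cdot q$ has the form $G\times_KS$, where $S$ is an orthogonal representation of $K$. The point $[g,z]$ has stabilizer $gK_zg^{-1}$. Hence every point of $M_0$ in this neighborhood has $z\in S^K$, and in case (c) it also has $g$ in the normalizer of $K$.

The map $z\circ\iota_0$, from this part of $M$ to $S^K$, is proper and is an immersion at $q$. By the area formula, the points where it is not an immersion have image of $m$-dimensional measure zero. So some point of its image has only immersion points as preimages, and there are finitely many of them. Choose a linear map $y:S^K\to\RR^m$ that is injective on the images of their tangent spaces. Regard $y$ as an invariant function on $G\times_KS$, by first projecting $S$ orthogonally onto $S^K$.

We obtain an invariant open set $U$ and a ball $B\subset\RR^m$ such that $\iota_0^{-1}(U)$ consists of finitely many \emph{sheets}
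\[
 y\mapsto[g_i(y),z_i(y)],\qquad y\in B.
\]
We shrink $U$ so that the same description holds on a neighborhood of its compact closure. A \emph{window} is a set $U\cap y^{-1}(B')$, where $B'\subset B$ is an open ball.

Let $\liem$ be the orthogonal complement of the Lie algebra of $K$ for an $\Ad$-invariant inner product, and put $V=\liem\oplus S$. Identify $V$ with the tangent space at $[g,z]$ by
\[
 (X,\dot z)\mapsto\tfrac{d}{d\eps}\big|_{\eps=0}[g\exp(\eps X),z+\eps\dot z].
\]
In this frame an invariant metric depends only on $z$. The $K$-invariant vectors and forms on $V$ define invariant vector fields and tensors. Each tangent plane $T$ of a sheet satisfies $T\cap\liem=0$, and in case (c) it lies in $V^K$.

In the exceptional case, the stabilizer $g_iKg_i^{-1}$ cannot be constant on an open set, since unique continuation would then give (c). Thus $K$ acts nontrivially on $\liem=\lieg$, so that $\lieg\perp S^K$ along the sheets. For the same reason, $g_i^{-1}dg_i\ne0$ on a dense set.

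\subsection*{Reduction to finite dimensions}
Up to reparametrization, immersions near $\iota_0$ are graphs of small sections $v$ of a bundle complementary to $TM$. If windows have been defined, we choose the bundle and its tubular map so that the fibers lie in level sets of $y$ over a neighborhood of $\overline U$. Then the function $y$ on each sheet is the same for all nearby graphs.

Let $\ell(v)\in\RR^d$ be given by integration against $d$ smooth sections, chosen so that $\ell$ is an isomorphism on the kernel of the second variation of $M_0$. Consider critical points of $\gamma$-area subject to $\ell(v)=x$. The system for $v$ and the Lagrange multipliers has invertible linearization at $M_0$. The implicit function theorem and elliptic regularity give a smooth family of solutions $M(\gamma,x)$ near $\zeta_0=(\gamma_0,0)$; compare \cite[\S1]{W91}.

Let $f(\gamma,x)$ be the area of $M(\gamma,x)$. The minimal submanifolds near $M_0$ are exactly the $M(\gamma,x)$ with $f_x=0$, and differentiation in $x$ identifies $\ker f_{xx}$ with their Jacobi fields. A small open neighborhood of $(\gamma_0,\iota_0)$ in $\YY^*$ therefore maps onto a thick set $Z\ni\zeta_0$ with
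\begin{equation}\label{flat}
 f_x=0,\qquad f_{xx}=0\qquad\text{on }Z.
\end{equation}
We shrink this neighborhood whenever necessary. By Lemma~\ref{sard}(i),
\begin{equation}\label{first}
 \partial_hf_x=0\quad\text{on $Z$, for every $h$.}
\end{equation}

At $\zeta\in Z$, the induced Jacobi fields form a $\kappa$-dimensional subspace of $\RR^d$ that depends continuously on $\zeta$. Fix a subspace $C\ne0$ complementary to all of them. Since $\YY^*$ is $G$-invariant, each induced field is the velocity of a curve in $Z$ with $\gamma$ fixed.

We would like to differentiate $f_{xx}=0$ in $\gamma$ as well, but $f_{xxx}$ need not vanish. The next lemma uses an auxiliary function to cancel it.

\begin{lemma}\label{cancel}
Let $\Psi$ be smooth, with $\Psi_x=0$ on $Z$ and with $\Psi_{xx}(\zeta_0)$ positive definite on $C$. Let $u\in C$. There is a smooth $C$-valued function $w$ such that, on $Z$ near $\zeta_0$,
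\begin{equation}\label{second}
 (\partial_hf_{xx})(u,u)=(\partial_h\Psi_x)(w)\quad\text{for every }h.
\end{equation}
\end{lemma}

\begin{proof}
Define $w$ by $\Psi_{xx}(w,c)=f_{xxx}(u,u,c)$ for all $c\in C$. Put $E=f_{xx}(u,u)-\Psi_x(w)$. Then $E=0$ on $Z$. At points of $Z$, the derivative $E_x$ vanishes on $C$ by the choice of $w$. It vanishes on the induced fields because they are tangent to curves in $Z$. Lemma~\ref{sard}(i) gives $\partial_hE=0$ on $Z$, which is \eqref{second}.
\end{proof}

\subsection*{Functionals of the tangent plane}
We again suppose that (b) fails. Let $t$ be a nonzero linear function of $y$, and let $\xi=\nabla t$. Let $\theta$ be an invariant vector field on $U$ with $dt(\theta)=0$. For an $m$-plane $T$ near those of the sheets, let $P$ and $Q$ be the orthogonal projections to $T$ and $T^\perp$, and put
\[
 \beta=|P\xi|^2,\qquad r=|Q\xi|^2/\beta,\qquad \rho=|Q\theta|^2/\beta.
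\]
These quantities are computed in the variable metric $\gamma$. For a window $W$, let $\FF(W)$ be the linear span of
\[
 \tr_Th,\qquad \chi r^l\ \ (l\ge0),\qquad \chi\beta\rho^l\ \ (l\ge1),
\]
over all $t$ and $\theta$, all directions $h$ supported in $W$, and all smooth invariant functions $\chi$ compactly supported in $W$. For $\phi\in\FF(W)$, write $I_\phi=\int\phi\,dA$, the integral being taken over the members of our family.

Call $\psi\in\FF(W)$ \emph{adapted} if, for the metric $\gamma_0$, it is nonnegative and vanishes on the tangent planes of $M_0$.

\begin{lemma}\label{positive}
For every window $W$, there is an adapted $\psi\in\FF(W)$ such that $(I_\psi)_{xx}(\zeta_0)$ is positive definite on $C$.
\end{lemma}

\begin{proof}
For adapted $\psi$, the Hessian of $I_\psi$ is the integral of the second variation of $\psi$, which is pointwise nonnegative. By compactness and addition, it suffices to find, for each nonzero $u\in C$, an adapted $\psi$ whose second variation along $u$ is positive somewhere.

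Let $\delta$ denote variation along $u$; recall that $\delta y=0$. We may shrink $W$ freely. In particular, given finitely many continuous functions of $y$, we may assume that any two are identical or nowhere equal. Below, $\chi\ge0$ is a cutoff that is positive at the point in question.

{\bf Step 1}: Suppose $\delta z\neq0$ somewhere on a sheet. Take $\psi=\chi\prod|z-z_i(y)|^2$, with one factor for each distinct function $z_i$.

{\bf Step 2}: Otherwise, the variation of a sheet is to first order
\[
 y\mapsto[\exp(\eps X(y))g_i(y),z_i(y)]
\]
with $X(y)\in\liem$. Here we use $\Ad(g_i)\liem=\liem$. The function $X$ is not constant, since otherwise $u$ would be induced, by unique continuation. In our frame the metric does not vary, and $\delta T$ sends the tangent vector $\partial/\partial y_a$ to $\Ad(g_i^{-1})\,\partial X/\partial y_a$ modulo $T$. Since $T\cap\liem=0$, we may assume that $\delta T\ne0$ everywhere on this sheet.

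In the exceptional case, the induced metric is $\gamma_0(dz_i,dz_i)+b^2\omega\otimes\omega$, where $\omega=g_i^{-1}dg_i$ and $b>0$. Its variation $b^2(\omega\otimes\delta\omega+\delta\omega\otimes\omega)$ is nonzero somewhere. Since $\beta$ is the squared norm of $dt$ in the induced metric, $\delta\beta\ne0$ for some $t$. Hence $\delta r\ne0$, and we go to Step 3.

In case (c), suppose first that $\delta T$ has a component outside $V^K$. Take $\psi=\chi\tr_Th$, where $h$ is a $K$-invariant positive semidefinite form with kernel $V^K$.

Otherwise $\delta P$ is a nonzero symmetric operator on $V^K$. Fix $t$ and note that $\xi\in V^K$. Suppose that $\delta r=0$ on the sheet, and that $\delta\rho=0$ there for every $\theta\in V^K\cap\ker dt$. Then $\langle\delta P\,\xi,\xi\rangle=0$, and the quadratic form of $\delta P$ vanishes on $\xi^\perp\cap V^K$. Thus
\[
 \delta P=\xi\otimes\eta+\eta\otimes\xi,\qquad 0\ne\eta\perp\xi.
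\]
The identity $P\,\delta P\,P=0$ and the fact that $P\xi\ne0$ give $P\eta=0$. The identity $Q\,\delta P\,Q=0$ then gives $Q\xi=0$. On the other hand, $\delta(Q\xi)=-|\xi|^2\eta\ne0$. So $r$ vanishes on the sheet and has positive second variation.

{\bf Step 3}: In the cases not yet settled, we have found $\sigma\in\{r,\rho\}$ such that either $\delta\sigma\ne0$ somewhere (and so $\sigma>0$ there), or $\sigma$ vanishes on a sheet and has positive second variation. Let $\sigma_i(y)$ be the values of $\sigma$ on the sheets. Assume that each is identically zero or nowhere zero. Take
\[
 \psi=\chi\,\sigma\prod(\sigma-\sigma_i(y))^2,
\]
with one factor for each distinct nonzero $\sigma_i$, and multiply by $\beta$ if $\sigma=\rho$.
\end{proof}

Let $W_1$ and $W_2$ be disjoint windows, and let $\psi\in\FF(W_1)$ be adapted. Repeat the reduction with area replaced by area plus $\tau\int\psi\,dA$, for small $\tau$. We get a family $M(\gamma,x,\tau)$ and critical values $f(\gamma,x,\tau)$ that extend the previous ones. The first variation of $\int\psi\,dA$ vanishes at $M_0$, and $f$ is a constrained critical value. Therefore
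\begin{equation}\label{family}
 M(\gamma_0,0,\tau)=M_0,\qquad f_\tau|_{\tau=0}=I_\psi,
\end{equation}
and $\partial_hf=\frac12I_{\tr_Th}$ for $h$ supported in $W_2$. Write $s=(x,\tau)$, and regard $Z$ as lying in $\{\tau=0\}$.

\begin{lemma}\label{propagate}
Let $D$ be a linear combination of the operators $\partial_{x_a}$, $\partial_{x_a}\partial_{x_b}$ and $\partial_{x_a}\partial_\tau$, with coefficients smooth in $(\gamma,x)$. Suppose $D(\partial_hf)=0$ on $Z$ for all $h$ supported in $W_2$. Then $DI_\phi=0$ on $Z$ for all $\phi\in\FF(W_2)$.
\end{lemma}

\begin{proof}
{\bf Step 1}: Fix $\gamma$, a direction $h$ supported in $W_2$, and $\phi\in\FF(W_2)$. Viewing $h$ as an endomorphism, put
\[
 v=\beta^{-1}\bigl(\tfrac12(\tr_Th)\,Q\xi-Qh(P\xi)\bigr).
\]
Define $\phi'$ by requiring that $\phi'\,dA$ be the variation of $\phi\,dA$ when the point is fixed and
\begin{equation}\label{rule}
 \delta\gamma=h,\qquad \delta T(e)=\langle\xi,e\rangle v,\qquad
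 \delta(dA)=\bigl(\tfrac12\tr_Th-\langle\xi,v\rangle\bigr)dA.
\end{equation}
We claim that, for positive integers $i$ and $j$,
\begin{equation}\label{limit}
 \partial_{\cos(j\lambda t)h}\,I_{\cos(i\lambda t)\phi}\longrightarrow\tfrac12\delta_{ij}I_{\phi'}
 \qquad(\lambda\to\infty),
\end{equation}
together with derivatives in $s$.

Let $Y$ be the variation field of $M(\gamma,s)$ in the direction $\cos(\lambda t)h$. It solves the linearized constrained system. In $W_2$ the principal part of that system is $-\Delta Y^\perp$. The terms containing a derivative of the perturbation come from the expression
\[
 -(\operatorname{div}_T\delta\gamma)^\perp+\tfrac12(\nabla\tr_T\delta\gamma)^\perp,
\]
and their leading part is $-\lambda\beta\sin(\lambda t)v$.

Let $\tilde v$ be the vector tangent to the tubular fibers with normal part $v$. When we substitute $\lambda^{-1}\sin(\lambda t)\tilde v$ for $Y$, the terms of order $\lambda$ cancel. The remaining error has the form
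\[
 a\cos(\lambda t)+b\sin(\lambda t)+O(\lambda^{-1}),
\]
with $a$ and $b$ smooth and supported in $W_2$. Since $t$ has no critical points on the sheets, this is $O(\lambda^{-1})$ in $H^{-1}$. The error in the constraint is also $O(\lambda^{-1})$. The linearized system is invertible from $H^1\times\RR^d$ to $H^{-1}\times\RR^d$, so
\[
 Y=\lambda^{-1}\sin(\lambda t)\tilde v+O(\lambda^{-1})\quad\text{in }H^1.
\]
The coefficients are smooth in $s$, and the function $t$ on the sheets does not depend on $s$. Hence the same estimate holds for $s$-derivatives.

Since $dt(\tilde v)=0$, we have $\langle P\xi,\tilde v\rangle=-\langle\xi,v\rangle$. So the metric, tangent plane and area element vary by $\cos(\lambda t)$ times \eqref{rule}, up to $O(\lambda^{-1})$ in $L^2$. The point moves by $O(\lambda^{-1})$ in $L^2$, and $t$ does not change. Replacing $\lambda$ by $j\lambda$ and applying the Riemann--Lebesgue lemma gives \eqref{limit}.

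{\bf Step 2}: Suppose $DI_{\chi\phi}=0$ on $Z$ for every invariant $\chi$. We show that $DI_{\phi'}=0$ at any given $(\gamma,x)\in Z$, for any $h$ as in Step 1.

Let $L$ be the number of coefficients of $D$, and let $1\le i,j\le d+L+1$. By Lemma~\ref{sard}(ii), the matrix with entries $\partial_{\cos(j\lambda t)h}(DI_{\cos(i\lambda t)\phi})$ has rank at most $d$. The terms in which the derivative falls on a coefficient of $D$ form a matrix of rank at most $L$. Hence the matrix with entries
\[
 D\bigl(\partial_{\cos(j\lambda t)h}I_{\cos(i\lambda t)\phi}\bigr)
\]
is singular. By \eqref{limit}, it converges to $\frac12DI_{\phi'}$ times the identity. Thus $DI_{\phi'}=0$.

{\bf Step 3}: We use two choices of $h$, each cut off outside a neighborhood of the support of $\chi$. From \eqref{rule},
\[
 \delta\beta=-h(P\xi,P\xi)+2\beta\langle\xi,v\rangle,\qquad
 \delta|Q\theta|^2=h(Q\theta,Q\theta)-2\langle\xi,P\theta\rangle\langle\theta,v\rangle.
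\]

First take $h=2\gamma/m$. Then $\tr_Th=2$, $\langle\xi,v\rangle=r$, and $\delta r=-2r(1+r)$. Hence
\begin{equation}\label{rec1}
 (\chi r^l)'=(1-2l)\chi r^l-(1+2l)\chi r^{l+1}.
\end{equation}

Next take $h=c\gamma-\theta^\flat\otimes\theta^\flat$, where $c=|\theta|^2/m$. Put $\alpha=|Q\theta|^2$ and $\mu=\langle\xi,P\theta\rangle=-\langle\xi,Q\theta\rangle$. Then $\tr_Th=\alpha=\beta\rho$ and $v=\beta^{-1}(\frac12\alpha Q\xi+\mu Q\theta)$. Therefore
\[
 \delta\alpha=\alpha(c-\alpha-\mu^2/\beta),\qquad
 \delta\beta=-c\beta-\mu^2+\alpha(|\xi|^2-\beta).
\]
It follows that $\delta\rho=\rho(2c-|\xi|^2\rho)$ and $\delta(\beta\,dA)=(\frac12|\xi|^2\rho-c)\beta\,dA$. Hence
\begin{equation}\label{rec2}
 (\chi\beta\rho^l)'=(2l-1)\,\chi\beta\bigl(c\rho^l-\tfrac12|\xi|^2\rho^{l+1}\bigr).
\end{equation}

At each point of $Z$, the hypothesis gives $DI_\phi=0$ for every $\phi=\tr_Th$. By the two trace formulas above, this includes $\phi=\chi$ and $\phi=\chi\beta\rho$. The functions $c$ and $|\xi|^2>0$ are invariant, so at each point of $Z$ they can be absorbed into $\chi$. Step 2, \eqref{rec1} and \eqref{rec2} now give the lemma by induction on $l$.
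\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main} for $k=\infty$]
Fix a nonzero $u\in C$.

{\bf Case 1}: $M_0$ does not satisfy (b). Choose disjoint windows $W_1,W_2$, and adapted $\psi_i\in\FF(W_i)$ as in Lemma~\ref{positive}. Let $\Psi=I_{\psi_1}$.

Apply Lemma~\ref{propagate} in the window $W_1$ to the unperturbed family (that is, with $\psi=0$), taking $D=\partial_{x_a}$. Its hypothesis is \eqref{first}, so $\Psi_x=0$ on $Z$. Let $w$ be given by Lemma~\ref{cancel}.

Now form the family $M(\gamma,x,\tau)$ using $\psi_1$, and let
\[
 D=\sum u_au_b\,\partial_{x_a}\partial_{x_b}-\sum w_a\,\partial_{x_a}\partial_\tau.
\]
By \eqref{family}, equation \eqref{second} says that $D(\partial_hf)=0$ on $Z$. By Lemma~\ref{propagate}, $DI_{\psi_2}(\zeta_0)=0$.

On the other hand, $I_{\psi_2}(\gamma_0,x,\tau)$ is nonnegative, and by \eqref{family} it vanishes at $x=0$ for every small $\tau$. So its mixed $x\tau$-derivatives vanish at $\zeta_0$. Therefore
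\[
 DI_{\psi_2}(\zeta_0)=(I_{\psi_2})_{xx}(u,u)>0,
\]
a contradiction.

{\bf Case 2}: $M_0$ satisfies (b). Here we use White's conformal factor. The set $G\cdot M_0$ is a finite union of translates of $M_0$. Near an orbit where its multiplicity is least, the sheets coincide, so it is an embedded submanifold there. Let $\psi$ be the squared $\gamma_0$-distance to $G\cdot M_0$, multiplied by a nonnegative invariant cutoff that is supported near that orbit and positive on it. Let $\Psi=\int\psi\,dA$.

For $h=\psi\gamma$ we have $\partial_hf=\frac m2\Psi$, so $\Psi_x=0$ on $Z$ by \eqref{first}. By unique continuation, $\Psi_{xx}(\zeta_0)$ is positive definite. Apply \eqref{second} at $\zeta_0$ with $h=\psi\gamma_0$. The left side is $\frac m2\Psi_{xx}(u,u)>0$. But $M_0$ is minimal for every metric $(1+\eps\psi)\gamma_0$, and it minimizes $\Psi$ for each of them. Thus $\Psi_x=0$ along this path, and the right side is zero. This is again a contradiction.
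\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $k<\infty$]
The good metrics include a dense subset of $\Gamma_\infty$, which is dense in $\Gamma_k$. So it suffices to show that the bad metrics form an $F_\sigma$ set.

Fix $M$, and consider pairs $(\gamma,\iota)$ with the $C^k\times C^2$ topology. Minimality is a closed condition. Nullity is upper semicontinuous, and the dimension of the space of induced fields is lower semicontinuous. Hence the existence of a Jacobi field that is not induced is also a closed condition. Condition (b) is closed. Condition (c) with a prescribed stabilizer $K$ is relatively open in the closed set where $K$ fixes $\iota(M)$. After translating $\iota$, we need only one $K$ from each of the countably many conjugacy classes of closed subgroups.

Thus we need only consider an $F_\sigma$ set of bad pairs. Every minimal immersion has a $C^{2,1/2}$ reparametrization, and the $C^{2,1/2}$ immersions form a countable union of $C^2$-compact sets. Projection along a compact factor is a closed map, so the bad metrics form an $F_\sigma$ set.
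\end{proof}

\section{Generalization to symmetric boundaries}

Let $G$ be a finite group of isometries of $\RR^n$; we may assume that it fixes the origin. Let $\Lambda$ be a closed $G$-manifold of dimension $m-1\ge1$. Now let $\Gamma$ be the space of smooth equivariant embeddings $\gamma:\Lambda\to\RR^n$.

A smooth immersion $\iota$ of a compact connected $m$-manifold $M$ \emph{spans} $\gamma$ if $\iota|\partial M=\gamma\circ J$, where $J$ is a covering map onto a union of components of $\Lambda$. For a component $\Lambda'$, let $K(\Lambda')$ be the subgroup fixing it pointwise. Let $V(\Lambda')\subset\RR^n$ be the fixed subspace of $K(\Lambda')$. It contains $\gamma(\Lambda')$.

\begin{theorem}\label{bdry}
A generic $\gamma\in\Gamma$ has the following property. Let $M$ be a minimal submanifold spanning $\gamma$. Suppose that, for some component $\Lambda'$ of $J(\partial M)$, the subspace $V(\Lambda')$ contains $M$ or is a hyperplane. Then $M$ has no nonzero Jacobi field vanishing on $\partial M$.

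The hypothesis on $M$ is automatic if $m=n-1$, if $\Lambda$ is connected, or if $K(\Lambda')$ is trivial.
\end{theorem}

\begin{proof}
For the last statement, note that a subspace containing a closed $(n-2)$-manifold has dimension at least $n-1$. If $\Lambda$ is connected, use the convex hull property.

Suppose the first statement fails. We follow Section 2, with directions now being smooth equivariant maps $h:\Lambda\to\RR^n$. There are countably many triples $(M,J,\Lambda')$ up to diffeomorphism. Fix one of them and a nullity $d>0$ for which the bad pairs have nonmeager image. Choose $(\gamma_0,\iota_0)$ in the corresponding thick set. Write $K=K(\Lambda')$ and $V=V(\Lambda')$.

{\bf Step 1}: \emph{The reduction.} Up to reparametrization, a nearby immersion with boundary values $b$ has the form
\[
 \iota_0+e(b-\iota_0|\partial M)+v.
\]
Here $e$ is a fixed linear extension operator into a collar of $\partial M$, and $v$ is normal to $M_0$ and vanishes on $\partial M$. By unique continuation, we can choose $\ell$ to depend only on values of $v$ away from the collar.

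The constrained critical points $M[b,x]$ are then minimal in the collar. The derivative of their area in $b$ is $\int_{\partial M}\langle\nu,\delta b\rangle$, where $\nu$ is the outward conormal. Put $M(\gamma,x)=M[\gamma\circ J,x]$. We obtain $f$ and $Z$ satisfying \eqref{flat}, \eqref{first} and Lemma~\ref{cancel}, with $C=\RR^d$.

Choose a coordinate ball $U\subset\Lambda'$ that is evenly covered by $J$ and disjoint from $gU$ for all $g\notin K$. A window is a set $G\cdot U'$, where $U'\subset U$ is a ball. Extend a coordinate function $t$ on $U$ invariantly to $G\cdot U$, and extend each $\theta\in V$ equivariantly. Put $\sigma=\langle\nu,\theta\rangle$.

Let $\FF(W)$ be spanned by the functions $\chi\sigma^l$, where $l\ge0$ and $\chi$ is invariant and compactly supported in $W$. Let $I_\phi=\int_{\partial M}\phi$. Call $\psi$ adapted if it is nonnegative and vanishes on the conormals of $M_0$. It remains to establish Lemma~\ref{positive}, \eqref{family} and Lemma~\ref{propagate} in this setting.

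{\bf Step 2}: \emph{Lemma~\ref{positive}.} Let $u\ne0$ be a Jacobi field on $M_0$ that vanishes on $\partial M$. Then $\delta\nu=\nabla^\perp_\nu u$. This is nonzero on a dense open subset of $\partial M$, by uniqueness for the Cauchy problem.

If $M_0\subset V$, the $V^\perp$ component of $u$ is harmonic and hence zero, so $\delta\nu\in V$. Suppose instead that $V$ is a hyperplane not containing $M_0$. Then $\nu\notin V$ on a dense open subset of $J^{-1}(\Lambda')$. Otherwise the linear function defining $V$, which is harmonic on $M_0$, would have zero Cauchy data on an open set. Where $\nu\notin V$, a nonzero vector perpendicular to $\nu$ cannot be perpendicular to $V$.

In either case, $\delta\sigma\ne0$ somewhere over $U'$ for some $\theta\in V$. Regard the values $\sigma_i$ of $\sigma$ on the sheets of $J^{-1}(G\cdot U')$ as functions on $U'$. Shrink $U'$ as before, and take $\psi=\chi\prod(\sigma-\sigma_i)^2$ over the distinct $\sigma_i$.

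{\bf Step 3}: \emph{The family with parameter $\tau$.} For adapted $\psi\in\FF(W_1)$, put $\Xi=\psi\nu+\nabla\psi$, where the gradient is taken in the variable $\nu$ on the unit sphere. Then $\langle\nu,\Xi\rangle=\psi$, and $\langle\nu,\delta\Xi\rangle=0$ for every variation of $\nu$. Evaluate $\Xi$ on the conormal of $M(\gamma,x)$, and set
\[
 M(\gamma,x,\tau)=M[\gamma\circ J+\tau\Xi,\,x].
\]
Let $f$ be its area. Since $\Xi=0$ for $M_0$, the first variation formula gives \eqref{family}. For $h$ supported in a disjoint window $W_2$, it gives
\[
 \partial_hf=\int_{\partial M}\langle\nu,h\rangle+O(\tau^2).
\]
The error is annihilated at $\tau=0$ by every operator $D$ allowed in Lemma~\ref{propagate}.

{\bf Step 4}: \emph{Lemma~\ref{propagate}.} We have $DI_\chi=0$ because $I_\chi$ does not depend on $s$. We have $DI_{\chi\sigma}=0$ by hypothesis, taking $h=\chi\theta$. For the induction, use the direction
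\[
 h_\lambda=\lambda^{-1}\cos(\lambda t)\tilde\chi\theta,
\]
where $\tilde\chi$ is a cutoff in $W_2$ that equals $1$ near the support of $\chi$.

Use Fermi coordinates on $M(\gamma,s)$, with $\varrho$ the distance to the boundary. Let $Q$ be the normal projection, and define
\[
 Y_\lambda=\lambda^{-1}\exp(-\lambda|dt|\varrho)\cos(\lambda t)\,\tilde\chi\,Q\theta,
\]
cut off inside the collar. Here $|dt|$ is computed on the boundary. The Jacobi operator applied to $Y_\lambda$ is $O((1+\lambda\varrho)^2\exp(-c\lambda\varrho))$ for some $c>0$. This is $O(\lambda^{-1/2})$ in $L^2$.

First let $\tau=0$. The true variation field differs from $Y_\lambda$ by a tangent field supported in the collar, plus a solution of the linearized constrained system with zero boundary values and a source of that size. So its normal part is $Y_\lambda+O(\lambda^{-1/2})$ in $H^2$. Near $J^{-1}(W_1)$ this normal part is a Jacobi field with zero boundary values. By boundary regularity, $\delta\Xi$ is $O(\lambda^{-1/2})$ in every $C^k$ norm. The same $H^2$ estimate therefore holds for $\tau\ne0$. It also holds for $s$-derivatives, since each derivative costs only a further factor $1+\lambda\varrho$.

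For a variation field $Y$ and an orthonormal frame $e_a$ of the boundary,
\[
 \delta\nu=Q(\partial_\nu Y)-\sum\langle\partial_{e_a}Y,\nu\rangle e_a.
\]
Over the support of $\chi$, it follows that
\[
 \delta\nu=|dt|\cos(\lambda t)\,Q\theta+\sin(\lambda t)\,a+O(\lambda^{-1/2})\quad\text{in }L^2,
\]
with $a$ smooth and independent of $\lambda$. The variation of the boundary area element is $\sin(\lambda t)$ times a smooth density, up to $O(\lambda^{-1})$. The sine terms average to zero against cosines. Thus \eqref{limit} holds with the directions $h_{j\lambda}$ and with
\[
 (\chi\sigma^l)'=l\chi\,|dt|\,|Q\theta|^2\sigma^{l-1}
 =l\chi\,|dt|\,\bigl(|\theta^\perp|^2\sigma^{l-1}-\sigma^{l+1}\bigr).
\]
Here $\theta^\perp$ is the part of $\theta$ normal to $\gamma(\Lambda)$. The functions $|dt|>0$ and $|\theta^\perp|$ are invariant and independent of $s$. The rank argument in Step 2 of Lemma~\ref{propagate} now completes the induction.

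Case 1 of the proof of Theorem~\ref{main} applies without change and gives a contradiction.
\end{proof}

\section{Counterexamples and open problems}

The hypotheses of Theorem~\ref{main} cannot simply be dropped.

\begin{example}\label{G2}
Let $G=G_2$ act on the first factor of $N=S^6\times N'$, where $N'$ is closed and connected. The stabilizer $SU(3)$ acts irreducibly on the tangent space of $S^6$. So every invariant metric is a warped product with round fibers, and is $SO(7)$-invariant. For each of these metrics,
\[
 S^2(\sqrt{2/5})\times S^3(\sqrt{3/5})\times N'
\]
is an embedded minimal hypersurface. The group $SO(7)$ gives it $21-9=12$ independent Jacobi fields. If the $\RR^3$ containing the first factor is associative, the hypersurface is preserved by $SO(4)\subset G_2$. Then $G$ induces at most $14-6=8$ of these fields. So the answer to \cite[Question 1.2]{Wang} is negative in general.
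\end{example}

\begin{example}
The stabilizer condition in (c) is needed. Let $G=SO(3)$ act on $N=(G/K)\times S^1$, with $K$ the icosahedral group. Every invariant metric lifts to a warped product on $S^3\times S^1$ with round fibers. The product of a great circle with $S^1$ is a totally geodesic torus, and it contains a closed geodesic of class $(1,1)$. The image of this geodesic in $N$ is somewhere nontangent to the orbits. It has at least four independent Jacobi fields coming from $SO(4)$, whereas $\dim G=3$.
\end{example}

White also suggested that his conjecture should hold in any Riemannian manifold. This requires a restriction.

\begin{example}
Let $G$ be generated by the rotation of $S^3$ through angle $\pi$ about a great circle. No other invariant curve is smoothly close to that circle. The circle bounds a great hemisphere, which has a nonzero Jacobi field vanishing on its boundary.
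\end{example}

Theorem~\ref{bdry} does not settle White's conjecture in $\RR^n$ completely. The remaining case has codimension at least two and disconnected boundary, with every boundary component of $M$ lying in a fixed subspace of codimension at least two.

For closed submanifolds, our proof does not cover a non-invariant $M$ that meets the orbits in sets of positive dimension. The counterexamples above both have nontrivial principal stabilizers, which suggests the following.

\begin{conjecture}
Suppose $G$ acts freely on a dense open subset of $N$, and not transitively on any component. Then, for a generic invariant metric, every Jacobi field on a closed, connected, immersed minimal hypersurface is induced by $G$.
\end{conjecture}

\end{document}
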